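\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact Emergent O($n$) Symmetry in 3D Potts Models for All $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $q\ge3$ we construct a $q$-state Potts model on the simple cubic lattice in which an O($n$) symmetry with $n=q-1$ emerges exactly. The model has a periodic pattern of ferromagnetic and antiferromagnetic nearest-neighbor couplings. Those inside its large unit cell are independent of the temperature $T$. At every $T$, the partition function and the staggered correlations are those of an O($n$)-invariant vector model. We prove that there is an ordering transition, that the histogram of the order parameter becomes isotropic wherever the susceptibility diverges, and that the ordered phase has a Gibbs state for every direction in $n$-dimensional space. We also prove that the uniform mixed Potts model, where O($q-1$) behavior was found numerically for $q\le6$, cannot provide such an infinite series: for $q\ge24$ its spin correlations decay exponentially at all $T>0$. The proofs use an exact mapping and reflection positivity.
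\end{abstract}
\maketitle

\section{Introduction}

The universality class of a critical point is expected to depend on little more than the dimensionality and a symmetry. That symmetry need not be visible in the Hamiltonian. A model with finitely many spin states may behave on large scales as if its order parameter could rotate freely.

The best understood example is the two-dimensional clock model, which has a massless phase when the number of states is large enough~\cite{JKKN,FS}. In three dimensions (3D), simulations of the three-state Potts antiferromagnet give XY exponents~\cite{WSK,GH}. A rotationally symmetric ordered phase was also reported for that model~\cite{HWS}, but was later explained as a crossover~\cite{Oshikawa}. Van Enter, K\"ulske and Opoku~\cite{EKO} obtained a continuum of ordered states for discrete spins by discretizing the XY model. Their interaction is summable rather than of finite range, and they asked whether a nearest-neighbor clock model can do the same. Exact hidden continuous symmetries are known in models with a loop representation~\cite{DMNS,Nahum}.

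Ding, Bl\"ote and Deng~\cite{DBD} proposed a whole series of emergent symmetries. They simulated the $q$-state Potts model on the simple cubic lattice with antiferromagnetic (AF) bonds in the $xy$ planes and ferromagnetic (FM) bonds along $z$. We call this the uniform mixed model. For $q\le6$ their results agree with O($n$) behavior with $n=q-1$, and they suggested that the series may extend to larger $q$.

For $q\ge4$, however, the permutation symmetry $S_q$ allows a quartic anisotropy. Field theory and simulations find this perturbation to be relevant at the O($n$) fixed point for $n\ge3$~\cite{CPV,HV}. The conformal bootstrap has since confirmed this in the borderline case $n=3$~\cite{Chester}. The symmetry seen in finite systems may therefore be only approximate. It has remained unclear whether any series of 3D Potts models realizes it exactly.

In this paper we show that such a series exists and includes all $q\ge3$. We keep the simple cubic lattice and the mixed nearest-neighbor Potts interactions, but give the couplings a larger period. Sections~\ref{s:map}--\ref{s:order} establish the O($q-1$) symmetry and the ordering transition in terms of an explicit weight for the unit cell. Section~\ref{s:pair} realizes that weight with pair couplings. Section~\ref{s:end} shows that the series of Ref.~\cite{DBD} itself terminates.

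\section{Model and mapping onto an O($n$) model}\label{s:map}

All models considered here have the reduced Hamiltonian
\begin{equation}\label{H}
\mathcal H=-\sum_{\langle ij\rangle}K_{ij}\,\delta_{\sigma_i,\sigma_j},\qquad \sigma_i\in\{1,\dots,q\},
\end{equation}
on the simple cubic lattice, with $n=q-1\ge2$. We represent the states by unit vectors $e_1,\dots,e_q\in\mathbb R^n$ forming a regular simplex, so that
\begin{equation}\label{simplex}
q\delta_{ab}=1+n\,e_a\cdot e_b,\qquad \sum_a e_a=0,\qquad \frac1q\sum_a e_ae_a^{T}=\frac{I}{n}.
\end{equation}

Divide the lattice into identical cubic cells, labeled by $r=(x,y,z)$. We take a periodic system of $V=L^3$ cells, with $L\ge4$ even. Each of the six faces $f$ of a cell carries $M=12n^3$ special spins $\sigma_{r,g,f}$, $g=1,\dots,M$, called \emph{terminals}. A terminal is coupled to the terminal with the same $g$ on the facing side of the next cell. These bonds, called \emph{links}, have coupling $-K$ in the $x$ and $y$ directions and $+K$ in the $z$ direction, where $K=1/T>0$. All other couplings between cells vanish.

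The couplings inside a cell do not depend on $T$. They are chosen so that the sum over the nonterminal spins of the cell equals, up to a constant,
\begin{equation}\label{W}
W=\int dS\prod_{g=1}^{M}\Big(1+\frac16\sum_f S\cdot e_{\sigma_{r,g,f}}\Big).
\end{equation}
Here $dS$ is the normalized uniform measure on the unit sphere in $\mathbb R^n$. The integrand is positive almost everywhere, so $W>0$. Permutations of the states act as orthogonal maps, so $W$ is $S_q$ invariant.

Section~\ref{s:pair} gives two ways to obtain Eq.~(\ref{W}) exactly. In the first, all couplings inside a cell are $0$ or $\pm\infty$. Then $K_{ij}=J_{ij}/T$ with $J_{ij}\in\{0,\pm1,\pm\infty\}$, and no continuous parameter is tuned. In the second, they are finite numbers that stay fixed as $K$ varies.

Put $\epsilon_r=(-1)^{x+y}$. There are $N=2MV$ AF links. If such a link $b$ joins a spin $\sigma$ in cell $r$ to a spin $\sigma'$ in cell $r'$, define
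\begin{equation}
O_b=\epsilon_re_\sigma+\epsilon_{r'}e_{\sigma'},\qquad
\mathcal M_{\rm s}=\frac1{2N}\sum_bO_b,\qquad
\chi_{\rm s}=N\langle\mathcal M_{\rm s}^2\rangle .
\end{equation}
Thus $\mathcal M_{\rm s}$ is a staggered magnetization and $\chi_{\rm s}$ is its susceptibility. We prove the following for every $q\ge3$.
\begin{itemize}
\item[(A)] At all $T$ and $L$, the partition function is that of an O($n$)-invariant model of unit vectors, times an analytic factor per link. All tensors $\langle O_{b_1}\otimes\cdots\otimes O_{b_k}\rangle$ with distinct links are O($n$) invariant.
\item[(B)] Along any sequence of sizes and temperatures with $\chi_{\rm s}\to\infty$, every limit distribution of $\mathcal M_{\rm s}/\langle\mathcal M_{\rm s}^2\rangle^{1/2}$ is O($n$) invariant.
\item[(C)] For $T\ge5/2$, the correlations $\langle O_b\cdot O_{b'}\rangle$ decay exponentially. For $T\le1/3$ there is long-range order. Moreover, there is then an $m>0$ such that, for every unit vector $u\in\mathbb R^n$, some periodic Gibbs state has staggered magnetization $mu$.
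\end{itemize}

To prove (A), write the weight of a link with coupling $K_b$ and end vectors $e,e'$ as
\begin{equation}
c_b\,(1+n\theta_b\,e\cdot e'),\qquad c_b=\frac{e^{K_b}+n}{q},\qquad \theta_b=\frac{e^{K_b}-1}{e^{K_b}+n}.
\end{equation}
Let $\theta_\parallel$ and $\theta_z$ be the values of $\theta_b$ on AF and FM links. They obey $0<-\theta_\parallel\le\theta_z<1$.

Denote by a bar the average with probabilities $(1+n\theta_be\cdot e')/q^2$, taken independently on all links. By Eq.~(\ref{simplex}), each end of a link is uniformly distributed, and given one end, the mean of the other is $\theta_b$ times it. Hence
\begin{equation}\label{two}
\overline{S\cdot e}=0,\qquad \overline{(S\cdot e)(S'\cdot e')}=\frac{\theta_b}{n}\,S\cdot S' .
\end{equation}

Insert Eq.~(\ref{W}) for every cell and expand the product. In each term, every pair $(r,g)$ selects at most one of its six terminals. By Eq.~(\ref{two}), a term survives only if each link has both ends selected or neither. For each $g$, the selected links therefore form a set $D$ of nonoverlapping dimers on the lattice of cells. The substitution $S_r\to\epsilon_rS_r$ removes the sign of $\theta_\parallel$, and we obtain
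\begin{equation}\label{Z}
Z\propto\prod_bc_b\int\prod_rdS_r\;\Xi(S)^M,\qquad
\Xi(S)=\sum_D\prod_{rr'\in D}\zeta_{rr'}\,S_r\cdot S_{r'},\qquad
\zeta_{rr'}=\frac{|\theta_{rr'}|}{36n}.
\end{equation}
The weight $\Xi^M$ is O($n$) invariant.

It is also positive. Put $\zeta=\max\zeta_{rr'}\le1/72$, and let $\Xi_\Lambda$ be the dimer sum on a subset $\Lambda$ of the cells. The usual recursion~\cite{HL} reads
$\Xi_\Lambda=\Xi_{\Lambda-r}+\sum_{r'}\zeta_{rr'}S_r\cdot S_{r'}\,\Xi_{\Lambda-r-r'}$.
Induction on the size of $\Lambda$ gives $\Xi_\Lambda>0$ and, for $R=\Xi_{\Lambda-r}/\Xi_\Lambda$,
\begin{equation}\label{R}
|R^{-1}-1|\le6\zeta\cdot\frac98\le\frac3{32},\qquad\text{so that}\qquad \frac{32}{35}\le R\le\frac98 .
\end{equation}
The derivative of $\ln\Xi$ with respect to a dimer weight is a product of two such ratios, and is thus $1+O(\zeta)$. Therefore, uniformly in $S$,
\begin{equation}\label{Heff}
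M\ln\Xi=\sum_{\langle rr'\rangle}M\zeta_{rr'}\,S_r\cdot S_{r'}+O(MV\zeta^2).
\end{equation}
This is the standard O($n$) ferromagnet with an O($n$)-invariant correction of relative order $\zeta$.

For the correlations, introduce commuting symbols $\xi_{r,g}$ with $\xi_{r,g}^2=0$, and set $\phi_{r,g}=\xi_{r,g}S_r$. For a polynomial $F$ in these symbols, let $\mathcal L[F]$ be the sum of the coefficients of its square-free monomials, integrated over all $S_r$. The integral in Eq.~(\ref{Z}) equals $\mathcal L[e^A]$, where
\begin{equation}
A=\sum_{\langle rr'\rangle,g}\zeta_{rr'}\,\phi_{r,g}\cdot\phi_{r',g}.
\end{equation}
Define $\langle F\rangle_\phi=\mathcal L[Fe^A]/\mathcal L[e^A]$. An insertion of $\phi_{r,g}$ supplies a factor $S_r$ and forbids dimers with label $g$ at $r$.

Now repeat the expansion with a factor $O_b=\epsilon_r(e-e')$ on an AF link. The averages with zero, one and two selected ends are
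\begin{equation}
\overline{O_b}=0,\qquad
\overline{O_b\,(S_r\cdot e)}=\frac{1-\theta_\parallel}{n}\,\epsilon_rS_r,\qquad
\overline{O_b\,(S_r\cdot e)(S_{r'}\cdot e')}=0 .
\end{equation}
The second formula holds likewise at the other end. The third holds because $e$ and $e'$ contribute the same anisotropic term, $\theta_\parallel q^{-1}\sum_ae_a(S_r\cdot e_a)(S_{r'}\cdot e_a)$, which cancels in the difference. For distinct links $b_i=(r_i,r_i';g_i)$ it follows that
\begin{equation}\label{corr}
\Big\langle\bigotimes_{i=1}^kO_{b_i}\Big\rangle=\kappa^k\Big\langle\bigotimes_{i=1}^k(\phi_{r_i,g_i}+\phi_{r_i',g_i})\Big\rangle_\phi,\qquad \kappa=\frac{1-\theta_\parallel}{6n}.
\end{equation}
The right-hand side is an O($n$)-invariant tensor. This proves (A).

\section{Histogram of the order parameter}\label{s:hist}

Moments of $\mathcal M_{\rm s}$ also contain terms with repeated links, which Eq.~(\ref{corr}) does not cover. We bound all of these at once. Let $B$ be any set of AF links and put $O_B=\sum_{b\in B}O_b$. By (A), the function
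\begin{equation}
F(h)=\Big\langle\prod_{b\in B}(1+ih\cdot O_b)\Big\rangle,\qquad h\in\mathbb R^n,
\end{equation}
depends only on $|h|$. Since $|1+it-e^{it}|\le t^2/2$ for real $t$, and $|O_b|\le2$, we have
\begin{equation}\label{char}
\big|\langle e^{ih\cdot O_B}\rangle-F(h)\big|\le(1+2|h|^2)^{|B|}-1\le e^{2|B||h|^2}-1 .
\end{equation}

Take for $B$ all AF links, and let $\tilde{\mathcal M}=\mathcal M_{\rm s}/\langle\mathcal M_{\rm s}^2\rangle^{1/2}=O_B/(2\sqrt{N\chi_{\rm s}})$. For any two vectors $k,k'$ of equal length,
\begin{equation}
\big|\langle e^{ik\cdot\tilde{\mathcal M}}\rangle-\langle e^{ik'\cdot\tilde{\mathcal M}}\rangle\big|\le2\big(e^{|k|^2/(2\chi_{\rm s})}-1\big).
\end{equation}
This holds at every $T$ and $L$, and it proves (B). At fixed $k$, the anisotropy is at most of order $1/\chi_{\rm s}$, at a critical point as well as in the ordered phase.

\section{Ordering transition of the model}\label{s:order}

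Let $\Phi_r=\sum_g\phi_{r,g}$ and $G(r-r')=\langle\Phi_r\cdot\Phi_{r'}\rangle_\phi/M$, with Fourier transform $\hat G$. Each pair $(r,g)$ meets four AF links, and the two-point functions of $\phi$ are bounded by Eq.~(\ref{R}). Summing Eq.~(\ref{corr}) over pairs of links therefore gives
\begin{equation}\label{chi}
\chi_{\rm s}=2\kappa^2\hat G(0)+O(1),
\end{equation}
where the last term comes from coinciding links.

\emph{High temperatures.} We use a random-walk expansion in the manner of Ref.~\cite{BFS}. Odd moments of $dS$ vanish, and
\begin{equation}\label{sphere}
\int dS\,S^{i_1}\cdots S^{i_{2k}}=\frac{\sum_{\rm pairings}\prod\delta}{n(n+2)\cdots(n+2k-2)} .
\end{equation}
Thus $\mathcal L[e^A]$ is a sum of positive terms, in which the dimers are paired into loops of weight $n$. The terms of $\mathcal L[\phi_{r,g}\cdot\phi_{r',g'}e^A]$ contain in addition a walk from $r$ to $r'$, which also carries a factor $n$.

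Deleting this walk leaves a term of $\mathcal L[e^A]$. That term and the walk, with the labels $g$ of its steps, determine the original term. A walk of $\ell$ steps uses $\ell+1$ pairs, each of which increases a denominator in Eq.~(\ref{sphere}) by a factor of at least $n$. Hence
\begin{equation}
0\le\langle\phi_{r,g}\cdot\phi_{r',g'}\rangle_\phi\le\sum_{\text{walks }r\to r'}(M\zeta/n)^{\ell}.
\end{equation}
The correlations decay exponentially, and $\chi_{\rm s}$ is bounded, if $6M\zeta/n=2n\theta_z<1$. This condition reads $e^K<3n/(2n-1)$, and it holds for $T\ge5/2$.

\emph{Low temperatures.} We derive an infrared bound by the method of Fr\"ohlich, Simon and Spencer~\cite{FSS}. That method has been extended to monomer-dimer and loop systems in Refs.~\cite{SS,QT}, and we give the argument needed here. For a real function $h_r$ and a unit vector $u$, put $\psi_{r,g}=\phi_{r,g}-h_ru$ and
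\begin{equation}
Y(h)=\mathcal L\Big[\exp\Big(-\frac12\sum_{\langle rr'\rangle,g}\zeta_{rr'}(\psi_{r,g}-\psi_{r',g})^2\Big)\Big].
\end{equation}
Because $\phi_{r,g}\cdot\phi_{r,g}=0$, we have $Y(0)=\mathcal L[e^A]>0$. With $(\Delta h)_r=\sum_{r'}\zeta_{rr'}(h_r-h_{r'})$,
\begin{equation}\label{Y}
\frac{Y(h)}{Y(0)}=e^{-M(h,\Delta h)/2}\Big\langle\exp\sum_r(\Delta h)_r\,u\cdot\Phi_r\Big\rangle_\phi .
\end{equation}

Cut the periodic system into two mirror halves by planes between cells. Write the factor of each cut link as a Gaussian average of $e^{ip\cdot\psi_{r,g}}e^{-ip\cdot\psi_{r',g}}$ over $p\in\mathbb R^n$. This is legitimate because the expansion in the $\xi$'s is finite. Now $\mathcal L$ is a product of identical real linear functionals, one for each cell. Thus $Y(h)$ is a Gaussian average of $F_+(p)F_-(p)^*$, where the complex numbers $F_\pm$ come from the two halves. The Schwarz inequality gives
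\begin{equation}\label{RP}
|Y(h)|^2\le Y(h^+)\,Y(h^-),
\end{equation}
where $h^\pm$ agrees with $h$ on one half and is mirror symmetric.

By Eq.~(\ref{Y}), $Y$ is a polynomial in the differences of $h$ times a Gaussian, so $|Y|$ attains its maximum. Choose a maximizer with the fewest bonds on which $h_r\ne h_{r'}$. If there is such a bond, cut through it. By Eq.~(\ref{RP}), both $h^+$ and $h^-$ are maximizers, and one of them has fewer such bonds. This is a contradiction, so $Y(h)\le Y(0)$ for all $h$.

To second order in $h$, this inequality reads $(\Delta h,G\Delta h)\le n(h,\Delta h)$. Therefore
\begin{equation}\label{IR}
\hat G(k)\le\frac{36n^2}{|\theta_\parallel|}\,\frac1{2\sum_j(1-\cos k_j)},\qquad k\ne0 .
\end{equation}
The Brillouin-zone average of the last fraction is Watson's constant $0.25273\ldots$.

On the other hand, only terms with $g\ne g'$ contribute to $G$ at zero distance. With $R_r=\Xi_{-r}/\Xi$, averaged with the weight $\Xi^M$, Eq.~(\ref{R}) gives
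\begin{equation}\label{sum}
\frac1V\sum_k\hat G(k)=(M-1)\langle R_r^2\rangle\ge\frac56(M-1).
\end{equation}
Equations~(\ref{chi}), (\ref{IR}) and (\ref{sum}) yield
\begin{equation}\label{LRO}
\liminf_{L\to\infty}\langle\mathcal M_{\rm s}^2\rangle\ge\frac{\kappa^2}{M}\Big[\frac56(M-1)-\frac{9.1\,n^2}{|\theta_\parallel|}\Big].
\end{equation}
This is positive if $(M-1)|\theta_\parallel|\ge11n^2$. For $M=12n^3$ and $n\ge2$, it suffices that $n|\theta_\parallel|=(e^K-1)/(e^K+1/n)\ge88/95$. That holds when $e^K\ge20$, and so for $T\le1/3$.

\emph{Ordered states.} Let $T\le1/3$, and let $\mu$ be an infinite-volume limit of the periodic systems. It is a periodic Gibbs state. In a finite system, $\mathcal M_{\rm s}$ is the average of the staggered magnetizations of all translates of a fixed box of cells. By convexity, the magnetization of any such box has a second moment in $\mu$ at least as large as the bound~(\ref{LRO}).

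By the ergodic theorem, the box magnetizations converge almost surely to a random vector $\mathcal M_\infty$, which is thus nonzero with positive probability. Equation~(\ref{char}), with $h=k/(2|B|)$, shows that its distribution is O($n$) invariant. Choose $m>0$ in the support of $|\mathcal M_\infty|$. For every unit vector $u$ and every $\delta>0$, the event $|\mathcal M_\infty-mu|<\delta$ has positive probability. It is a tail event, invariant under even translations, so conditioning on it gives a Gibbs state with that periodicity~\cite{Georgii}. Any limit of these states as $\delta\to0$ is a Gibbs state with staggered magnetization $mu$. This completes (C).

\section{Pair couplings on the simple cubic lattice}\label{s:pair}

It remains to realize Eq.~(\ref{W}). Simple spin models are known to be able to simulate complicated ones~\cite{DC}. Here we need an exact identity, without fields. We use the following theorem of Greenwell and Lov\'asz~\cite{GL}; see Ref.~\cite{ADFS} for a short proof.

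\emph{Let $q\ge3$. Let $\Gamma$ be the graph on $\{1,\dots,q\}^P$ in which two vertices are adjacent if they differ in every coordinate. The proper $q$-colorings of $\Gamma$ are exactly the maps $(a_1,\dots,a_P)\mapsto\pi(a_j)$, with $\pi\in S_q$ and $1\le j\le P$.}

By Eqs.~(\ref{simplex}) and (\ref{sphere}), the values of $W$ are rational. Choose an integer $c>0$ such that $cW$ is integer valued. Make a list $s^{(1)},\dots,s^{(P)}$ in which each configuration $s$ of the $6M$ terminals occurs $cW(s)$ times. As is customary in constraint satisfaction, identify terminal $i$ with the vertex $(s^{(1)}_i,\dots,s^{(P)}_i)$ of $\Gamma$. These vertices are distinct, because every configuration occurs in the list.

The coloring $(\pi,j)$ puts the terminals in the configuration $\pi(s^{(j)})$. The number of proper colorings with terminal configuration $s$ is therefore
\begin{equation}
\sum_{\pi\in S_q}cW(\pi^{-1}s)=q!\,c\,W(s).
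\end{equation}

Next we embed $\Gamma$ in a cubic cell. Number its vertices $i=1,\dots,Q$. Represent vertex $i$ by the connected set consisting of the row $\{(l,i,0)\}$ and the column $\{(i,l,1)\}$, with $1\le l\le Q$. These sets are disjoint, and any two of them are joined by a lattice bond. Extend the set of each terminal by a path to its site on a face. In a large enough three-dimensional cell, these paths can be chosen disjoint.

Put a coupling $+J$ on the bonds within each set, and $-J$ on one bond between any two sets that are adjacent in $\Gamma$. All other couplings in the cell vanish. For $J=\infty$, each set acts as one spin and the coloring of $\Gamma$ is proper. The cell weight is then $CW$ with a constant $C$. This is the first realization.

For finite $J$, introduce a parameter $t_\omega\in[-1,1]$ for each $S_q$ orbit $\omega$ of terminal configurations. For each $j$, choose two vertices of $\Gamma$ that agree only in coordinate $j$. Couple their sets by one bond of strength $t_\omega$, where $\omega$ is the orbit of $s^{(j)}$. These two vertices have equal colors precisely in the colorings $(\pi,j)$. Normalizing the strong FM bonds as $e^{J(\delta-1)}$, we can write the cell weight for $s\in\omega$ as
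\begin{equation}
C\,W(s)\exp[t_\omega+\eta_\omega(t,J)].
\end{equation}
Here $\eta$ is continuous in $t$ and tends to zero uniformly as $J\to\infty$. For large finite $J$, the map $t\mapsto-\eta(t,J)$ sends the cube of parameters into itself. By Brouwer's theorem it has a fixed point, where the weight is exactly $CW$. This is the second realization.

\section{End of the uniform series}\label{s:end}

We now turn to the model of Ref.~\cite{DBD}. It has $K_{ij}=-K$ on all bonds in the planes and $K_{ij}=K$ on all vertical bonds. In this section $r$ labels sites. We prove that for $q\ge24$ and every $T>0$ there are $C,\gamma>0$ such that each periodic Gibbs state $\mu$ satisfies
\begin{equation}\label{decay}
\langle e_{\sigma_r}\rangle=0,\qquad 0\le\epsilon_r\epsilon_{r'}\langle e_{\sigma_r}\cdot e_{\sigma_{r'}}\rangle\le Ce^{-\gamma|r-r'|}.
\end{equation}
This is not a consequence of the usual high-temperature criteria, because the correlation length of a single column diverges as $T\to0$.

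Fix two states $a\ne b$. Call a site \emph{marked} if it has $\epsilon_r=1$ and state $a$, or $\epsilon_r=-1$ and state $b$. A vertical bond is an \emph{inner bond} if both ends are marked. It is an \emph{end bond} if one specified end is marked and the other is not. Let $E$ be the event that $j$ given vertical bonds are inner bonds and $j'$ others are end bonds. We claim that
\begin{equation}\label{chess}
\mu(E)\le p=[(v+1)\rho]^{j}\,[\sqrt n\,\rho]^{j'},\qquad v=e^K-1,\qquad \rho=\frac{v+q}{(v+q-4)^2}.
\end{equation}

Consider first a system with even period $L$ in the coordinates $x+y$, $x-y$ and $z$. It has $L^2/2$ columns. Its partition function obeys
\begin{equation}\label{lower}
Z\ge(v+q-4)^{L^3/2}.
\end{equation}
To see this, test the symmetric transfer matrix in the $z$ direction on the uniform superposition of the proper colorings of a layer. Starting from one coloring, build the next layer by updating the sites in a fixed order, always keeping the coloring proper. At each site one may keep the old state, with weight $v+1$, or take one of at least $q-5$ others, with weight $1$. The largest eigenvalue is thus at least $(v+q-4)^{L^2/2}$, which gives Eq.~(\ref{lower}).

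The planes of sites with constant $x+y$, $x-y$ or $z$ are mirror planes that no bond crosses, so the model is reflection positive in them. They divide the system into $L^3$ blocks. Each block contains two vertical bonds, one on each sublattice, and each vertical bond belongs to four blocks. The chessboard estimate~\cite{FILS} bounds the probability of events in different blocks by a product with one factor per block. That factor is the probability of the block's event reflected into all blocks, raised to the power $1/L^3$.

In a reflected event, the columns of each sublattice are all unconstrained, all fully marked, or all alternately marked. Drop the AF factors, which are at most $1$. A column then has weight at most $qw^L$, with $w=v+q$, $v+1$ and $\sqrt n$ in the three cases. By Eq.~(\ref{lower}), a block whose bonds have values $w_1,w_2$ contributes at most
\begin{equation}
q^{1/(2L)}\Big(\frac{v+q}{v+q-4}\Big)^{1/2}\Big(\frac{w_1}{v+q}\Big)^{1/4}\Big(\frac{w_2}{v+q}\Big)^{1/4}.
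\end{equation}
Unconstrained blocks contribute $1$, and at most $4(j+j')$ blocks are constrained. So $E$ has probability at most $p_L=p\,q^{2(j+j')/L}$.

To pass to $\mu$ (compare Ref.~\cite{HP}), take $k\propto L^3$ translates of $E$ by even periods of $\mu$. Choose them inside a box of side $L/4$, with no bonds in common, and let $X$ count those that occur. The bound just proved applies to their intersections. Hence $\langle(1+t)^X\rangle\le(1+tp_L)^k$ in the finite system, for $t>0$. The distributions of the spins in the box under $\mu$ and in the finite system differ by a factor $e^{O(L^2)}$. Jensen's inequality then gives
\begin{equation}
k\,\mu(E)\ln(1+t)\le k\ln(1+tp_L)+O(L^2).
\end{equation}
Letting $L\to\infty$ and then $t\to0$ proves Eq.~(\ref{chess}).

A \emph{run} is a maximal vertical segment of marked sites. Since $1/\rho>v+q-8$, the number $\tau=(v+1)\rho$ satisfies $\tau<1$ and $\rho/(1-\tau)<1/(q-9)$. In particular, all runs are finite. Distinct runs have no inner or end bonds in common. The probability that given segments of $s_0,s_1,\dots$ sites are distinct runs is therefore at most $\prod_iw(s_i)$, where $w(s)=n\rho^2\tau^{s-1}$.

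A segment of $s'$ sites can touch a segment of $s$ sites sideways in $4(s+s'-1)$ ways. Put $a_k=\sum_sw(s)(s-\frac12)^k$. The kernel $4(s+s'-1)w(s')$ has the positive eigenfunction $s-\frac12+\sqrt{a_2/a_0}$, with eigenvalue
\begin{equation}
\lambda=4\big(a_1+\sqrt{a_0a_2}\big)
=2n\rho^2\,\frac{1+\tau+\sqrt{1+6\tau+\tau^2}}{(1-\tau)^2}
<\frac{4(1+\sqrt2)(q-1)}{(q-9)^2}.
\end{equation}
For $q\ge24$ this is less than $0.99$, whatever the temperature. By continuity, $\lambda$ stays below $1$ when $w(s)$ is replaced by $w(s)e^{\gamma s}$ with a small $\gamma>0$. The sum of these modified weights over all chains of runs starting at $r$ then converges. A chain that reaches $r'$ contains at least $|r-r'|$ sites. Hence $r$ and $r'$ lie in one marked cluster with probability at most $C'e^{-\gamma|r-r'|}$, and all marked clusters are finite.

Finally we use the embedding of Wang, Swendsen and Koteck\'y~\cite{WSK}. Condition on the set of sites in state $a$ or $b$, and on all other spins. On that set, $\nu_r=\epsilon_r(\delta_{\sigma_r,a}-\delta_{\sigma_r,b})$ is an Ising ferromagnet in zero field. Each of its Fortuin-Kasteleyn clusters lies in a marked cluster for $(a,b)$ or for $(b,a)$. These clusters are thus finite and can be flipped independently. It follows that $\langle\nu_r\rangle=0$ and $0\le\langle\nu_r\nu_{r'}\rangle\le2C'e^{-\gamma|r-r'|}$. The sum of $\nu_r\nu_{r'}$ over all pairs $a<b$ equals $n\epsilon_r\epsilon_{r'}e_{\sigma_r}\cdot e_{\sigma_{r'}}$, which proves Eq.~(\ref{decay}).

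\section{Conclusion and discussion}

Mixed nearest-neighbor Potts models on the simple cubic lattice realize O($q-1$) symmetry exactly for every $q\ge3$. The symmetry holds at the ordering transition and on both sides of it, and it is spontaneously broken at low temperatures. The uniform mixed model, in contrast, has neither magnetic order nor critical spin correlations at any $T>0$ once $q\ge24$.

Our results are consistent with the instability of the O($n$) fixed point. The quartic anisotropy is absent from Eq.~(\ref{Z}), and the same expansion shows that no choice of link couplings can generate it. We expect a generic change of the couplings inside the cells to restore it. The cells of Sec.~\ref{s:pair} are very large and serve as an existence proof, whereas the weight~(\ref{W}) can be used directly.

Two questions are not settled here. First, the singularities of the free energy and the exponents of the staggered correlations are identically those of the O($n$)-invariant model~(\ref{Heff}). We have not proved that its transition is continuous or that it has the exponents of the standard O($n$) model. These statements rest on ordinary universality among O($n$)-invariant ferromagnets, and no longer on any assumption about anisotropy. Second, we do not determine the asymptotic critical behavior of the uniform model at small $q$, or the last value of $q$ for which it orders. The simulations of Ref.~\cite{DBD} and Eq.~(\ref{decay}) together place that value between $6$ and $23$.

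\end{document}
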